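\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\alt}[1]{{\sf A}_{#1}}
\newcommand{\Alt}[1]{{\sf Alt}\,#1}
\newcommand{\mat}[1]{{\sf M}_{#1}}
\newcommand{\sy}[1]{{\sf S}_{#1}}
\newcommand{\Sp}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\psp}[2]{{\sf PSp}_{#1}(#2)}
\newcommand{\psl}[2]{{\sf PSL}_{#1}(#2)}
\newcommand{\pom}[2]{{\sf P}\Omega^+_{#1}(#2)}
\newcommand{\gtwo}[1]{{\sf G}_2(#1)}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\supp}{\operatorname{Supp}}
\renewcommand{\wr}{\,{\sf wr}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Transitive semisimple subgroups of wreath products]{Transitive semisimple subgroups of wreath products in product action}
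\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a finite group semisimple if it is a direct product of non-abelian simple groups. We study the transitive semisimple subgroups of wreath products in product action, without assuming that some larger group permutes the simple factors or the coordinates transitively. Such a subgroup splits into indecomposable components. If a component has $k$ isomorphic simple factors and $\ell$ coordinates, then $\ell\leq k$, except for the known simple examples with $\ell=2$ and for one series, in which $(\mat{12})^k$ acts on $144^{k+1}$ points. For arbitrary simple factors we prove the sharp bound $\ell\leq 3k/2$, with the same simple exceptions, and we determine the shape of the inclusion whenever the base group does not contain the full alternating group on each coordinate. Underlying these results is a description, by forests of strips, of the Cartesian systems in an arbitrary semisimple group.
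\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inclusion problem for wreath products in product action. By a \emph{semisimple} group we mean a direct product of finitely many non-abelian finite simple groups. Baddeley, Praeger and Schneider~\cite{transcs} examined how a transitive semisimple group $M$ lies in such a wreath product, under the hypothesis that $M$ is a minimal normal subgroup of a group which permutes the coordinates transitively. Here we assume only that $M$ is transitive.

Let $\Gamma$ be a set of size $n$, and let $H\leq\sym\Gamma$ be an almost simple group whose socle $U$ is transitive; the case $H=\sym\Gamma$ is included. For $\ell\geq 1$, let $W=H\wr\sy\ell$ act on $\Gamma^\ell$ in product action. Write $N=U_1\times\cdots\times U_\ell\cong U^\ell$ for the socle of $W$, and $\mu_j:N\rightarrow U_j$ for the projections. Let
$$
M=T_1\times\cdots\times T_k
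$$
be a transitive subgroup of $W$, where the $T_i$ are non-abelian simple groups, not necessarily isomorphic. Then $M\leq N$ (Lemma~\ref{base}). The \emph{incidence graph} of $M$ has as vertices the factors $T_i$ and the coordinates $j\in\{1,\ldots,\ell\}$, with $T_i$ adjacent to $j$ when $\mu_j(T_i)\neq 1$. We call $M$ \emph{indecomposable} if this graph is connected. In general, the factors in a connected component generate a group which is transitive on the product of the corresponding coordinates and trivial on the others. These groups are the \emph{components} of $M$, and $M$ is their direct product. It is therefore enough to treat indecomposable groups.

Our two main theorems deal with isomorphic and with arbitrary simple factors, respectively.

\begin{theorem}\label{main}
Suppose that $M$ is indecomposable and that all the $T_i$ are isomorphic to a group $T$. Then exactly one of the following holds.
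\begin{enumerate}
\item[(a)] $k=\ell=1$.
\item[(b)] $k=1$, $\ell=2$, and $T$, $n$, $U$ are as in Table~$\ref{maintable}$.
\item[(c)] $k\geq 2$, $\ell=k+1$, $T=\mat{12}$, $n=144$ and $U=\Alt\Gamma$. After reindexing, $T_i\leq U_i\times U_{i+1}$ for all $i$. For each $k\geq2$ there is exactly one such $M$ up to conjugacy in $\sym\Gamma\wr\sy\ell$.
\item[(d)] $k\geq 2$, $\ell\leq k$ and $U=\Alt\Gamma$. After reindexing, $\mu_j(T_j)\neq 1$ for all $j\leq\ell$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|}
\hline
T & n & U\\
\hline\hline
\alt 6 & 6 & \alt 6\\
\hline
\mat{12} & 12 & \mat{12},\ \alt{12}\\
\hline
\pom 8q & q^3(q^4-1)/(2,q-1) & \pom 8q,\ \alt n;\ \Sp 82\mbox{ if }q=2\\
\hline
\Sp 4q,\ q=2^a\geq 4 & q^2(q^2-1)/2 & \Sp{4b}{2^{a/b}}\mbox{ with }b\mid a,\ \alt n\\
\hline
\end{array}
$$
\caption{The groups in Theorem~\ref{main}(b), from~\cite{recog,transcs}}\label{maintable}
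\end{table}

\begin{theorem}\label{mixed}
Suppose that $M$ is indecomposable, with arbitrary simple factors.
\begin{enumerate}
\item[(i)] Either $M$ is as in Theorem~$\ref{main}${\rm(b)}, or $\ell\leq 3k/2$.
\item[(ii)] Suppose that $U\neq\Alt\Gamma$ and that $M$ is not as in Theorem~$\ref{main}${\rm(a)} or~{\rm(b)}. Then $k=\ell+1$ and, after reindexing, $T_j\leq U_j$ and $\mu_j(T_{\ell+1})\neq 1$ for all $j\leq\ell$. Moreover $T_{\ell+1}\cong\psl 2{q_0}$ for some $q_0$, and for $j\leq\ell$ the pair $(U,T_j)$ appears as $(U,T)$ in Table~$\ref{twotable}$.
\end{enumerate}
\end{theorem}

These theorems give the exact limits on the number of coordinates.

\begin{corollary}\label{cor}
{\rm(i)} Every transitive semisimple subgroup of $W$ with $k$ simple factors satisfies $\ell\leq 2k$, with equality if and only if all its components are as in Theorem~$\ref{main}${\rm(b)}. If it has no such component, then $\ell\leq\lfloor 3k/2\rfloor$. Both bounds are attained for every $k$.

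{\rm(ii)} Let $T$ be a non-abelian finite simple group and let $k,\ \ell\geq1$. Then $T^k$ is isomorphic to a transitive subgroup of $\sym\Gamma\wr\sy\ell$, for some $\Gamma$ with $|\Gamma|\geq2$, if and only if either $\ell\leq k$, or $T$ appears in Table~$\ref{maintable}$ and $\ell\leq 2k$.
\end{corollary}

The case $k=1$ was settled in~\cite{recog}. In the present language, \cite[Theorem~1.1]{transcs} states that, under the hypothesis recalled above, either all components are of type~(a), or all are of type~(b), or $U=\Alt\Gamma$. The corresponding Cartesian decompositions were sorted into six classes in~\cite{transcs} and analysed further in~\cite{3types}, and groups with several orbits on the coordinates were treated in~\cite{intrans}; see also the book~\cite{book}. Those analyses rely on a group that permutes the $T_i$ transitively.

The closest earlier result without such a group is due to Daldegan and Schneider~\cite{ds}. For isomorphic $T_i$ they proved that $M\leq N$. When $M$ contains no $U_j$, they also showed that either every component is of type~(a) or~(b), or $U=\Alt\Gamma$, and they left the latter case undescribed. What Theorem~\ref{main} adds is the analysis of that case, in parts~(c) and~(d). Theorem~\ref{mixed} then removes the assumption that the factors are isomorphic.

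Section~\ref{exsec} contains examples. The group in Theorem~\ref{main}(c) with $k=2$ is an instance of~\cite[Theorem~3.1(iv)]{intrans}. For $k\geq3$ no subgroup of $W$ permutes the factors of this series transitively, so these groups lie outside the innately transitive theory. The bound $\ell\leq k$ in part~(d) is attained for every $T$ and every $k\geq 2$, and Theorem~\ref{mixed}(ii) has examples for every $\ell$. Example~\ref{excubic} shows that $\ell-k$ is unbounded for indecomposable groups with non-isomorphic factors, so Theorem~\ref{main} does need its hypothesis.

Sections~\ref{cssec} and~\ref{factsec} collect the background on Cartesian systems and on factorisations. Section~\ref{stripsec} contains the structural result of the paper, the Forest Theorem. It gives a necessary and sufficient condition for subgroups of a semisimple group to form a Cartesian system, and it extends the theorem on disjoint full strips in~\cite{transcs}. Theorem~\ref{mixed}(i) is proved in Section~\ref{countsec}, and the other main results in Section~\ref{final}.

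Two limitations should be mentioned. First, the groups in Theorem~\ref{main}(d) are not listed individually. The Forest Theorem describes them, in terms of factorisations of $T$, up to a canonical quotient action. This is the action itself in the primitive situation of Corollary~\ref{primitive}, and Example~\ref{exwild} shows what a list in full generality would have to include. Second, we do not determine the largest $\ell$ for an \emph{indecomposable} group with a large number $k$ of arbitrary factors. When $9\mid k$ it lies between $10k/9$ and $3k/2$.

The finite simple group classification enters through the Schreier Conjecture and the results quoted in Section~\ref{factsec}. All groups are finite and act on the right. We write $[G:K]$ for the set of right cosets of $K$ in $G$, and $a_p$ for the largest power of a prime $p$ that divides an integer $a$.

\section{Examples of inclusions}\label{exsec}

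Several of the examples use the following construction. Suppose that each $T_i$ is transitive on a Cartesian product of one or more $T_i$-sets of size at least~2. For instance, a factorisation $T_i=AB$ gives the product $[T_i:A]\times[T_i:B]$. Then $M$ is faithful and transitive on the product of all these sets. Suppose that the sets can be sorted into $\ell$ classes so that the sizes in each class have product $n$. Then $M$ becomes a transitive subgroup of $(\sym\Gamma)^\ell$, and $T_i$ is adjacent to $j$ precisely when one of its sets lies in the $j$-th class.

\begin{example}\label{expath}
We have $\mat{12}=\mat{11}\mat{11}=\mat{11}\psl 2{11}$ for suitable subgroups~\cite[Table~I]{fact}. Let $k\geq2$ and $T_i\cong\mat{12}$. Give each of $T_1$ and $T_k$ two sets, of sizes 144 and 12, and give every other $T_i$ two sets of size 12. List the sets in the order of the factors and sort them as follows:
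$$
144\ \mid\ 12\cdot12\ \mid\ \cdots\ \mid\ 12\cdot 12\ \mid\ 144.
$$
This gives $n=144$ and $\ell=k+1$, as in Theorem~\ref{main}(c).
\end{example}

\begin{example}\label{exreg}
Let $T$ be any non-abelian simple group and put $\Gamma=T$. For $j\leq \ell$, let $T_j\cong T$ act on the $j$-th coordinate by right multiplication. Let $T_1$ act in addition on the coordinates $2,\ldots,\ell$ by left multiplication $x\mapsto t^{-1}x$. The resulting group is regular and indecomposable, with $k=\ell$.

For any $k\geq\ell$, write $k=a\ell+r$ with $0\leq r<\ell$, and put $\Gamma=T^a$. Let $T^{a\ell}$ act on $\Gamma^\ell$ by right multiplication, and let $r$ further copies of $T$ act by left multiplication on the first entries of $r$ different coordinates. Thus $T^k$ is a transitive subgroup of $(\sym\Gamma)^\ell$.
\end{example}

\begin{example}\label{exstar}
Let $U=\alt{12}$ act on the 2520 cosets of $\mat{12}$. Since $\mat{12}$ is sharply 5-transitive, the first factor of the subgroup $\alt7\times\alt5$ of $U$ is regular on $\Gamma$. The product of $(\alt7)^\ell$ with the diagonal subgroup of $(\alt5)^\ell$ is therefore as in Theorem~\ref{mixed}(ii). The same construction works for $\psp{2m}q\times\psl2q$ in $\pom{4m}q$, where $m\geq2$ and $q\geq4$, because $\psp{2m}q$ is transitive on the cosets of $\Omega_{4m-1}(q)$; see~\cite[Section~3]{lx}.
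\end{example}

\begin{example}\label{excubic}
We use three transitive actions on products.
\begin{itemize}
\item $\Sp62$ acts on three sets of sizes 28, 36 and 120, with stabilisers ${\sf O}^-_6(2)$, ${\sf O}^+_6(2)$ and $\gtwo2$; see~\cite[Table~V]{fact}.
\item $\pom82$ acts on two sets of sizes 8640 and 120, and also on two sets of sizes 6720 and 120. Indeed, its subgroups ${\sf SL}_4(2)$ and ${\sf SU}_4(2)$ have indices 8640 and 6720, and both are transitive on the 120 non-singular vectors.
\item $\Sp48$ acts on two sets of size 2016, as in Table~\ref{maintable}.
\end{itemize}
Put
$$
n=241920=28\cdot8640=36\cdot6720=120\cdot2016,
$$
and take a connected cubic multigraph with $2r$ vertices. At each vertex place one copy of $\Sp62$ and two copies of $\pom82$, one with each action, and form the classes $28\cdot8640$ and $36\cdot6720$. Three sets of size 120 remain at the vertex, and we assign one to each incident edge. On each of the $3r$ edges place a copy of $\Sp48$, and pair its two sets with the two sets assigned to that edge. The result is indecomposable, with $k=6r+3r=9r$ and $\ell=4r+6r=10r$.
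\end{example}

\begin{example}\label{exwild}
This is a variant of~\cite[Example~2.1]{transcs}. Let $m\geq7$, and let $X$ be any subgroup of $(\alt m)^r$ that is transitive on $\{1,\ldots,m\}^r$ and has proper projections to the $r$ factors. With $Y=(\alt{m-1})^r$ we have $XY=(\alt m)^r$. Hence $M=(\alt m)^{2r}$ is the product of the subgroups $K_1=X\times Y$ and $K_2=Y\times X$, which have equal order. So $M$ is a transitive subgroup of $(\sym\Gamma)^2$ with $n=|M:K_1|$. One recovers $X$ by projecting $K_1$ to those factors on which it induces a transitive group of degree $m$. Thus a list of all inclusions with $\ell=2$ would contain a list of all such groups $X$.
\end{example}

\section{The base group and Cartesian systems}\label{cssec}

Let $\Gamma_j$ be the partition of $\Gamma^\ell$ according to the $j$-th entry. These $\ell$ partitions make up the natural \emph{Cartesian decomposition} of $\Gamma^\ell$. They are permuted by $\sym\Gamma\wr\sy\ell$, and the kernel of this action is the base group $(\sym\Gamma)^\ell$. The proof of the next lemma adapts that of~\cite[Theorem~1.1]{ds}, where the simple factors are isomorphic.

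\begin{lemma}\label{base}
If $|\Gamma|\geq2$, then a transitive semisimple subgroup $M$ of $\sym\Gamma\wr\sy\ell$ lies in the base group; in particular $|\Gamma|\geq5$. If $M\leq W$, then $M\leq N$.
\end{lemma}
\begin{proof}
Suppose that $M$ has a non-trivial orbit on the coordinates. By passing to the group induced on the product of the coordinates in this orbit, we may assume that $\ell\geq2$ and that $M$ is transitive on the $\Gamma_j$. Write $M=M_0\times M_1$, where $M_0$ is the intersection of $M$ with the base group. Then $M_1$ acts faithfully and transitively on the $\Gamma_j$. As $M_1$ is perfect, its order divides $\ell!/2$.

Choose $g_j\in M_1$ with $\Gamma_1g_j=\Gamma_j$. For a part $\gamma\in\Gamma_1$, let $\omega$ be the point in $\gamma g_1\cap\cdots\cap\gamma g_\ell$. Since the $g_j$ centralise $M_0$, we have $(M_0)_\omega=(M_0)_\gamma$. All $M_0$-orbits on $\Gamma^\ell$ have the same length $d$. Hence all $M_0$-orbits on $\Gamma_1$ have length $d$, and $d\mid n$. Now $M_1$ is transitive on the $n^\ell/d$ orbits of $M_0$ on $\Gamma^\ell$, so $n^{\ell-1}$ divides $\ell!/2$. This is impossible, because every prime has exponent less than $\ell-1$ in $\ell!/2$.

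Finally, $M$ is perfect, while $H^\ell/N$ is soluble by the Schreier Conjecture. This gives the last assertion.
\end{proof}

Following~\cite{recog}, we call a family $K_1,\ldots,K_\ell$ of proper subgroups of a group $M$ a \emph{Cartesian system} if $K_j\bigl(\bigcap_{i\neq j}K_i\bigr)=M$ for all $j$. Equivalently, $M$ is transitive on $\prod_j[M:K_j]$; that is,
\begin{equation}\label{index}
\Bigl|M:\bigcap_jK_j\Bigr|=\prod_j|M:K_j|.
\end{equation}
We allow families with fewer than two members. The property is preserved if members are deleted, or are replaced by larger proper subgroups.

When $M$ is as in the introduction, we fix a point of $\Gamma^\ell$ and let $K_j$ be the stabiliser in $M$ of the part of $\Gamma_j$ containing it. The $K_j$ form a Cartesian system, each has index $n$, and $T_i$ is adjacent to $j$ if and only if $T_i\not\leq K_j$.

\section{On simple and semisimple groups}\label{factsec}

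Let $M=T_1\times\cdots\times T_k$ be semisimple. We write $\sigma_i$ for the projection to $T_i$, and $\sigma_I$ for the projection to the product of a set $I$ of simple factors. A \emph{full strip} is a subgroup $X\neq1$ such that each $\sigma_i$ is either trivial on $X$ or maps $X$ isomorphically onto $T_i$. The factors of the second kind form the support $\supp X$, and $X$ is \emph{non-trivial} if $|\supp X|\geq2$. Scott's Lemma~\cite[p.~328]{scott} says that a subgroup which projects onto every $T_i$ is a direct product of full strips with disjoint supports.

\begin{lemma}\label{semireg}
If $K\leq M$ satisfies $\sigma_i(K)=T_i$ and $T_i\not\leq K$, then $T_i$ is semiregular on $[M:K]$. In particular, $|T_i|$ divides $|M:K|$.
\end{lemma}
\begin{proof}
The proper subgroup $K\cap T_i$ of $T_i$ is normalised by $\sigma_i(K)=T_i$, and so it is trivial. Since $T_i$ is normal in $M$, it meets every conjugate of $K$ trivially.
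\end{proof}

A factorisation $T=AB$ of a simple group by proper subgroups is \emph{full} if every prime divisor of $|T|$ divides both $|A|$ and $|B|$. A \emph{strong multiple factorisation} is a set of at least three proper subgroups, any three of which form a Cartesian system. We quote the following facts.

\begin{lemma}\label{known}
Let $T$ be a non-abelian simple group.
\begin{enumerate}
\item[(a)] {\rm\cite[Table~I]{fact}} If $T=AB$ is a full factorisation, then $T$, $A$ and $B$ appear in one line of Table~$\ref{fulltable}$.
\item[(b)] {\rm\cite[Table~V]{fact}} A strong multiple factorisation of $T$ has exactly three members, and these are pairwise non-isomorphic. If one exists, then $T$ is $\Sp62$, $\pom83$, or $\Sp{4a}2$ with $a\geq2$.
\item[(c)] {\rm\cite[Lemma~5.2]{recog}, \cite[proof of Lemma~8.4(c)]{transcs}} The group $T$ has a factorisation $T=AB$ with $|T:A|=|T:B|=n>1$ precisely when $T$ and $n$ are as in Table~$\ref{maintable}$. In this case $A$ and $B$ are maximal, and any simple group $U$ with $T\leq U\leq\sym{[T:A]}$ is as in that table.
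\item[(d)] {\rm\cite[Theorem~1.48]{gor}} Every automorphism of $T$ fixes a non-identity element.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
{\small
$$
\begin{array}{|c|c|c|}
\hline
T & \mbox{possible }A,\ B & \mbox{their indices}\\
\hline\hline
\alt6 & \alt5 & 6\\
\hline
\mat{12} & \mat{11},\ \psl2{11} & 12,\ 144\\
\hline
\pom8q,\ q\geq3 & \Omega_7(q) & q^3(q^4-1)/(2,q-1)\\
\hline
\Sp4q,\ q=2^a\geq4 & \Sp2{q^2}.2,\ \Sp2{q^2} & q^2(q^2-1)/2,\ q^2(q^2-1)\\
\hline
\pom82 & \Sp62,\ \alt9,\ \sy8,\ \alt8,\ \sy7,\ \alt7, & \mbox{divisible by 5,}\\
 & 2^6{:}\alt8,\ 2^6{:}\alt7 & \mbox{but not by 25}\\
\hline
\end{array}
$$}
\caption{Subgroups in full factorisations}\label{fulltable}
\end{table}

\begin{lemma}\label{triple}
Let $\{A,B,C\}$ be a strong multiple factorisation of a non-abelian simple group $T$. Then the factorisation $T=BC$ is not full, and $|T:A|$ is not a common multiple of $|T:B|$ and $|T:C|$.
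\end{lemma}
\begin{proof}
If $T=BC$ were full, then Lemma~\ref{known}(a) and~(b) would give $T=\pom83$ and $B\cong C\cong\Omega_7(3)$, whereas $B\not\cong C$. Now suppose that $|A|$ divides both $|B|$ and $|C|$. Since $T=AB=AC$, the order of $T$ divides both $|B|^2$ and $|C|^2$. Hence $T=BC$ is full, which we have just excluded.
\end{proof}

Part~(b) of the next lemma is needed only for Theorem~\ref{mixed}(ii).

\begin{lemma}\label{two}
Suppose that $U\neq\Alt\Gamma$, and let $R$ be a transitive semisimple subgroup of $U$ which is not simple.
\begin{enumerate}
\item[(a)] The simple factors of $R$ are not all isomorphic.
\item[(b)] We have $R=T\times S$, where $S\cong\psl2{q_0}$ for some $q_0$, and $U$, a point stabiliser $U_\gamma$, and $T$ are as in Table~$\ref{twotable}$. There is a prime $p$, depending only on $U$ and $U_\gamma$, such that $|T|_p=n_p>1$ and $p\nmid|S|$.
\end{enumerate}
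\end{lemma}

\begin{table}[ht]
{\small
$$
\begin{array}{|c|c|c|c|c|}
\hline
 & U & U_\gamma & T & \mbox{conditions}\\
\hline\hline
1 & \alt{12} & \mat{12} & \alt7 & \\
\hline
2 & \alt{24} & \mat{24} & \alt{19} & \\
\hline
3 & \Sp6q & \gtwo q & \Sp4q & q\geq4\mbox{ even},\ d=4\\
\hline
4 & \pom{2d}q & \Omega_{2d-1}(q) & \psp{2m}r,\ \gtwo r & d\geq4\\
\hline
5 & \Sp{2d}q & \Omega^-_{2d}(q).Q & \psp{2m}r,\ \gtwo r & d\geq4,\ q\in\{2,4\}\\
\hline
6 & \Sp{4m}4 & \Sp{2m}{16}.Q,\ \gtwo{16}.Q & \Sp{d}4 & q=4,\ d=4m-2\geq6\\
\hline
\end{array}
$$}
\caption{Necessary conditions in Lemma~\ref{two}. Here $|Q|\leq2$. In lines 4--6, $m=3$ when ${\sf G}_2$ occurs. In lines 4 and 5, $r\in\{q,q^2\}$ and $r^{2m}=q^d$.}\label{twotable}
\end{table}

\begin{proof}
Part~(a) is~\cite[Theorem~1.4]{quasi}.

For~(b) we apply to $U=RU_\gamma$ the classification, due to Li and Xia~\cite[Theorem~1.1]{lx}, of the factorisations in which one factor has at least two insoluble composition factors. We use it as corrected in~\cite[Section~2.2]{glwx}. In the one triple added there the relevant factor is not perfect, so it cannot be $R$. Case~(a.1) of the classification gives $U=\Alt\Gamma$. Case~(a.2) and rows 1, 2, 6 of its symplectic table are excluded by part~(a). Cases~(a.3) and~(a.4) give lines 1 and 2 of Table~\ref{twotable}, and the orthogonal table gives line~4. In the symplectic table, row~7 gives line~3, rows 4, 5, 9, 10 give line~5, and rows 3, 8 give line~6.

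In these cases $R$ has exactly one further factor $S$. It is $\alt5$ in lines 1, 2 and 6, a simple subgroup of $\psl2q$ in line~3, and a simple subgroup of $\psl2r$ in lines 4 and 5. Hence $S\cong\psl2{q_0}$ for some $q_0$. Since $S\not\cong T$, the value $m=1$ arises only when $q=d=4$, $T=\psl2{16}$ and $S=\alt5$.

Take $p=7$ in line~1 and $p=19$ in line~2. In the remaining cases $d\geq4$ and $(q,d)\neq(2,6)$, so Zsigmondy's Theorem provides a prime $p$ modulo which $q$ has order $d$. The order formulae give $|T|_p=(q^d-1)_p$ and $p\nmid|S|$. In lines 3, 4 and 5 the degree $n$ is, respectively,
$$
q^3(q^4-1),\qquad q^{d-1}(q^d-1)/(2,q-1),\qquad q^d(q^d-1)/|Q|.
$$
In line~6 we have $|U|_p=(q^d-1)_p$ and $p\nmid|U_\gamma|$. Thus $n_p=(q^d-1)_p$ in all four lines.
\end{proof}

\section{The forest of strips of a Cartesian system}\label{stripsec}

Let $K$ be a proper subgroup of a semisimple group $M=T_1\times\cdots\times T_k$, and put $I=\{T_i\mid\sigma_i(K)=T_i\}$. For $T_i\notin I$ we call $\sigma_i(K)$ the \emph{mark of $K$ at $T_i$}, and we give it the support $\{T_i\}$. By Scott's Lemma, $\sigma_I(K)$ is a direct product of full strips. The non-trivial ones among these are the \emph{strips of $K$}. The marks and the strips of $K$ are together called its \emph{pieces}. They have disjoint supports, and there is at least one piece because $K\neq M$.

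For a piece $Y$ put
$$
Y^*=Y\times\prod_{T_i\notin\supp Y}T_i\qquad\mbox{and}\qquad\Theta(Y)=[M:Y^*].
$$
The \emph{closure} $\overline K$ of $K$ is the intersection of the $Y^*$ over all pieces $Y$ of $K$. Then $K\leq\overline K<M$ and, as the supports are disjoint, there is an isomorphism of $M$-sets
\begin{equation}\label{split}
[M:\overline K]\cong\prod_Y\Theta(Y).
\end{equation}
In particular, the product of the indices $|T_i:\sigma_i(K)|$ of the marks divides $|M:K|$.

Now let $K_1,\ldots,K_\ell$ be proper subgroups of $M$. Pieces of different $K_j$ are regarded as different, even if they coincide as subgroups. The \emph{strip graph} is the bipartite graph whose vertices are the $T_i$ and the strips of all the $K_j$, with $T_i$ adjacent to $X$ when $T_i\in\supp X$. Let $C$ be a connected component of this graph. The simple factors in $C$ are isomorphic, and we write $M_C$ for their product. A mark \emph{belongs to} $C$ if it is a mark at a factor in $C$. Let $m_C$, $s_C$ and $h_C$ be the numbers of simple factors, strips and marks of $C$, and let $\Theta_C$ be the product of the $\Theta(Y)$ over all strips and marks $Y$ of $C$.

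Suppose that $C$ is a tree. Counting its edges gives
\begin{equation}\label{edges}
\sum_{X}(|\supp X|-1)=m_C-1,
\end{equation}
where $X$ runs over the strips in $C$. Let $D_C$ be the intersection of $M_C$ with all the corresponding $X^*$. Starting from any $T_i$ in $C$ and moving outwards along the tree, we see that each element of $T_i$ is the projection of a unique element of $D_C$. So $D_C$ is a full strip whose support consists of all the factors in $C$. For a mark $A$ of $C$, at $T_i$ say, we call $D_C\cap A^*$ the \emph{transported mark}. It is the preimage of $A$ under the isomorphism $\sigma_i:D_C\rightarrow T_i$. Let $E_C$ be the intersection of $D_C$ with all its transported marks.

\begin{theorem}[Forest Theorem]\label{forest}
Let $K_1,\ldots,K_\ell$ be proper subgroups of a semisimple group $M$.
\begin{enumerate}
\item[(a)] The closures $\overline K_1,\ldots,\overline K_\ell$ form a Cartesian system if and only if the strip graph is a forest and each of its trees $C$ satisfies one of the following:
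\begin{itemize}
\item $h_C\leq1$;
\item $h_C=2$ and the transported marks form a factorisation of $D_C$;
\item $h_C=3$ and the transported marks form a strong multiple factorisation of $D_C$.
\end{itemize}
In this case $\bigcap_j\overline K_j=\prod_CE_C$.
\item[(b)] The $K_j$ form a Cartesian system if and only if the conditions in~{\rm(a)} hold and $\prod_CE_C$ is transitive on $\prod_j[\overline K_j:K_j]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By~\eqref{split}, the closures form a Cartesian system if and only if the subgroups $Y^*$ do, where $Y$ runs over the pieces of all the $K_j$.

Suppose that they do, and that the strip graph has a cycle, say $T_1,X_1,T_2,\ldots,T_r,X_r$ with $r\geq2$. We read indices modulo $r$. The strip $X_a$ determines an isomorphism $\alpha_a:T_a\rightarrow T_{a+1}$, and $X_a^*$ is contained in the subgroup
$$
P_a=\{x\in M\mid\sigma_{a+1}(x)=\alpha_a(\sigma_a(x))\},
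$$
which has index $|T_1|$. The $P_a$ therefore form a Cartesian system, and by~\eqref{index} their intersection has index $|T_1|^r$. On the other hand, this index is $|T_1|^r/|F|$, where $F$ is the group of fixed points of the automorphism $\alpha_r\circ\cdots\circ\alpha_1$ of $T_1$. This contradicts Lemma~\ref{known}(d).

For both implications we may now assume that the strip graph is a forest. The factors outside a tree $C$ act trivially on $\Theta_C$. Hence $M$ is transitive on $\prod_C\Theta_C$ if and only if each $M_C$ is transitive on $\Theta_C$. By~\eqref{edges}, the product of the $\Theta(X)$ over the strips $X$ in $C$ has size $|D_C|^{m_C-1}=|M_C:D_C|$. The stabiliser in $M_C$ of the tuple of trivial cosets is $D_C$, so $M_C$ is transitive on this product. Consequently $M_C$ is transitive on $\Theta_C$ if and only if $D_C$ is transitive on the product of the $\Theta(A)$ over the marks $A$ of $C$. This says that the transported marks form a Cartesian system in the simple group $D_C$, and by Lemma~\ref{known}(b) it is equivalent to the stated condition. The stabiliser in $M_C$ of the tuple of trivial cosets in $\Theta_C$ is $E_C$, which gives the last assertion.

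(b) The set $\prod_j[M:K_j]$ maps onto $\prod_j[M:\overline K_j]$, and the fibre over the tuple of trivial cosets is $\prod_j[\overline K_j:K_j]$. So $M$ is transitive on the first set if and only if it is transitive on the second and $\bigcap_j\overline K_j$ is transitive on this fibre.
\end{proof}

The use of fixed points of automorphisms to exclude a cycle of strips goes back to~\cite[Lemma~2.2]{quasi}; for two subgroups a similar graph appears in the proof of~\cite[Theorem~1.2]{uniform}. If a group of automorphisms of $M$ preserves a Cartesian system and is transitive on the $T_i$, then all the $T_i$ have the same valency in the forest. As the strips have valency at least~2, this common valency is at most~1. We thus recover the disjointness of full strips proved in~\cite[Theorem~5.1]{transcs}.

In the following situation the Forest Theorem reduces the inclusion entirely to factorisations of simple groups.

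\begin{corollary}\label{primitive}
Let $M$ be a transitive, semisimple, normal subgroup of a group $G\leq W$. Suppose that, for each $j$, the stabiliser $G_j$ of the partition $\Gamma_j$ is primitive on its parts. Then $K_j=\overline K_j$ for all $j$. Hence $\Gamma^\ell\cong\prod_C\Theta_C$ as an $M$-set, with point stabiliser $\prod_CE_C$.
\end{corollary}
\begin{proof}
Let $\gamma$ be the part of $\Gamma_j$ used to define $K_j$. Its stabiliser in $G_j$ normalises $K_j$, and hence also $\overline K_j$. So the $\overline K_j$-orbit of $\gamma$ is a block for $G_j$. This block has size $|\overline K_j:K_j|<n$, and it is therefore a singleton.
\end{proof}

\section{The number of coordinates}\label{countsec}

Give each mark the weight 1 and each strip the weight 2. The \emph{weight} $w(K)$ of a proper subgroup $K$ is the total weight of its pieces; thus $w(K)\geq1$. For a tree $C$ of a Cartesian system put $w_C=h_C+2s_C$. By~\eqref{edges} and the Forest Theorem,
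\begin{equation}\label{wc}
w_C\leq h_C+2(m_C-1)\leq3m_C.
\end{equation}
Summing over the trees, we obtain the following bound.

\begin{lemma}\label{weight}
In a semisimple group with $k$ simple factors, the weights of the members of a Cartesian system have sum at most $3k$.
\end{lemma}

If no $K_j$ had weight~1, then Theorem~\ref{mixed}(i) would follow at once. The difficulty with a coordinate of weight~1 is that several factors may act on it, although only one is visible in the closure. This happens with the factor $\alt5$ in Example~\ref{exstar}. We deal with it by factoring out the large simple factors and applying Lemma~\ref{weight} to a second Cartesian system, in the product of the small ones.

\begin{proof}[Proof of Theorem~$\ref{mixed}${\rm(i)}]
Assume that $M$ is indecomposable and not as in Theorem~\ref{main}(b). Call a simple factor \emph{large} if its order is at least $n$, and \emph{small} otherwise. The factors in a tree of the strip graph are isomorphic, so we may speak of large and small trees. Call a coordinate $j$ \emph{solitary} if $w(K_j)=1$.

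\smallskip\noindent\emph{Step 1. If $j$ is solitary, with its mark at $T_i$, then $T_i$ is transitive on $\Gamma_j$, and $T_i$ is the unique large factor acting non-trivially on $\Gamma_j$.}

As $K_j$ has no other piece, it projects onto the product of all the other factors. Hence $M=T_iK_j$, so $T_i$ is transitive on $\Gamma_j$ and is large. Any other factor $T_{i'}$ that acts non-trivially on $\Gamma_j$ is semiregular by Lemma~\ref{semireg}. If $T_{i'}$ were large, then it would be transitive. This would give $M=T_{i'}K_j$ and so $\sigma_i(K_j)=T_i$, a contradiction.

\smallskip
For a large tree $C$, let $J_C$ be the set of solitary coordinates whose marks belong to $C$, and put $\lambda_C=|J_C|\leq h_C$. For $j\in J_C$, with mark $A_j$, the set $\Theta(A_j)$ is a quotient of $\Gamma_j$. Let $\Delta_C$ be obtained from the product $\Theta_C$ by replacing $\Theta(A_j)$ with $\Gamma_j$ for every $j\in J_C$. By Step~1, the large factors outside $C$ act trivially on $\Delta_C$. By~\eqref{split}, the $M$-set
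\begin{equation}\label{big}
\prod_{C\ \mathrm{large}}\Delta_C\times\prod_{C\ \mathrm{small}}\Theta_C
\end{equation}
is a quotient of $\Gamma^\ell$, and so it is transitive.

\smallskip\noindent\emph{Step 2. For each large tree $C$ there is an integer $e_C\geq0$ with
\begin{equation}\label{ec}
w_C+\lambda_C\leq3m_C+e_C
\end{equation}
such that $\Delta_C$ maps $M$-equivariantly onto a product of $e_C$ $M$-sets, each of size at least~$2$, on which all large factors act trivially.}

Suppose first that $h_C=3$. We take $e_C=\lambda_C$, so that~\eqref{ec} follows from~\eqref{wc}. For $j\in J_C$, let $\Delta_{C,j}$ be obtained from $\Theta_C$ by replacing only $\Theta(A_j)$ with $\Gamma_j$, and let $R_j$ be the set of $M_C$-orbits on $\Delta_{C,j}$. Then $M$ acts on $R_j$, and all large factors act trivially.

The natural map $\Delta_C\rightarrow\prod_{j\in J_C}R_j$ is surjective. Indeed, fix $\theta\in\Theta_C$. As $M_C$ is transitive on $\Theta_C$, each orbit in $R_j$ contains a point lying over $\theta$. Such a point is determined by its entry in $\Gamma_j$, and in a point of $\Delta_C$ over $\theta$ these entries can be chosen independently for the different $j$.

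Suppose that $|R_j|=1$, and let $A_j$ be a mark at $T_i$. By Step~1, the subgroup $K_j\cap T_i$ has index $n$ in $T_i$, and $K_j\cap M_C$ is its product with the other factors of $M_C$. Apply the Forest Theorem to the transitive action of $M_C$ on the product $\Delta_{C,j}$. The tree is still $C$, with the mark $A_j$ replaced by $K_j\cap T_i$. So $D_C$ has a strong multiple factorisation in which one member has index $n$. The other two members are transported marks of the original system, and their indices divide $n$. This contradicts Lemma~\ref{triple}. Hence $|R_j|\geq2$, as required.

Suppose next that $m_C=1$ and $h_C=\lambda_C=2$, say $M_C=T_i$ and $\Delta_C=\Gamma_j\times\Gamma_{j'}$. We take $e_C=1$, which gives equality in~\eqref{ec}, and we use the set of $T_i$-orbits on $\Delta_C$. It has to be shown that $T_i$ is intransitive on $\Delta_C$. Assume otherwise. Then $T_i$ is the product of $K_j\cap T_i$ and $K_{j'}\cap T_i$, both of index $n$. These subgroups are maximal by Lemma~\ref{known}(c), and so they are equal to the marks $A_j$ and $A_{j'}$. Comparing indices gives $K_j=A_j^*$ and $K_{j'}=A_{j'}^*$. Thus $T_i$ is the only neighbour of $j$ and of $j'$ in the incidence graph. There is no other mark at $T_i$, and $|T_i|\geq n^2>n$, so Lemma~\ref{semireg} shows that $T_i$ has no other neighbour. As $M$ is indecomposable, $k=1$ and $\ell=2$. By Lemma~\ref{known}(c), $M$ is as in Theorem~\ref{main}(b), contrary to assumption.

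In all other cases $h_C\leq2$, and we take $e_C=0$. If $m_C=1$, then $w_C+\lambda_C=h_C+\lambda_C\leq3$. If $m_C\geq2$, then $w_C+\lambda_C\leq4+2(m_C-1)\leq3m_C$. This completes Step~2.

\smallskip\noindent\emph{Step 3. The count.}
Let $S$ be the product of the small factors, and let $k_S$ be their number. Consider all the sets constructed in Step~2, together with the sets $\Theta(Y)$ for the pieces $Y$ of the small trees. Their product is a quotient of~\eqref{big} on which the large factors act trivially. Hence $S$ is transitive on it, and the point stabilisers of the individual sets form a Cartesian system in $S$. The stabiliser for $\Theta(Y)$ has $Y$ as its only piece, and every other stabiliser has weight at least~1. By Lemma~\ref{weight},
$$
\sum_{C\ \mathrm{small}}w_C+\sum_{C\ \mathrm{large}}e_C\leq3k_S.
$$
Each $K_j$ has weight at least~2 unless $j$ is solitary, and each solitary coordinate lies in exactly one $J_C$. Using~\eqref{ec}, we conclude that
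$$
2\ell\leq\sum_{C\ \mathrm{small}}w_C+\sum_{C\ \mathrm{large}}(w_C+\lambda_C)\leq3k_S+\sum_{C\ \mathrm{large}}3m_C=3k.
$$
This proves Theorem~\ref{mixed}(i).
\end{proof}

\section{Inclusions of semisimple groups in wreath products}\label{final}

We keep the notation of the introduction, and $K_1,\ldots,K_\ell$ is the Cartesian system fixed in Section~\ref{cssec}. As in the simple case~\cite{recog}, a comparison of orders leads to full factorisations.

\begin{lemma}\label{full}
Suppose that all the $T_i$ are isomorphic to $T$, and that $n_p<|T|_p$ for every prime $p$ dividing $|T|$. Then $T_i$ is adjacent to $j$ if and only if $K_j$ has a mark at $T_i$. Each $T_i$ has at most two neighbours, and if it has two, then its marks form a full factorisation of $T_i$.
\end{lemma}
\begin{proof}
Since $|T|$ does not divide $n$, the first assertion follows from Lemma~\ref{semireg}. The index of a mark divides $n$, so the order of the mark is divisible by every prime divisor of $|T|$. By the Forest Theorem the marks at $T_i$ form a Cartesian system in $T_i$. Hence any two of them form a full factorisation, and Lemma~\ref{triple} shows that there cannot be three.
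\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
The four cases exclude one another. If $k\geq2$, then by connectedness some coordinate $j$ has $s\geq2$ neighbours. So $\mu_j(M)\cong T^s$ is a transitive subgroup of $U_j$, and $U=\Alt\Gamma$ by Lemma~\ref{two}(a).

Suppose that $\ell>k$. As $n^\ell$ divides $|T|^k$, Lemma~\ref{full} applies, and the incidence graph has at most $2k$ edges. Being connected, it has at least $k+\ell-1\geq2k$ edges. Hence $\ell=k+1$, the graph is a tree, and each $T_i$ has exactly two neighbours. In particular, every mark appears in the line of Table~\ref{fulltable} belonging to $T$. A leaf of the tree is a coordinate $j$. For such a $j$, the subgroup $K_j$ contains all simple factors but one, so its unique mark has index $n$. If $k=1$, then Lemma~\ref{known}(c) gives~(b).

Let $k\geq2$. Some coordinate is not a leaf, and the product of the indices of its marks divides $n$. Thus one index in this line of Table~\ref{fulltable}, namely $n$, is divisible by a product of two indices from the same line. For $\pom82$ this fails at the prime~5. For $\alt6$, for $\Sp4q$, and for $\pom8q$ with $q\geq3$, the square of the smallest index exceeds the largest. Therefore $T=\mat{12}$ and $n=144$. Moreover, each coordinate that is not a leaf has exactly two marks, both of index 12. It follows that the tree is a path, and that $K_j=\overline K_j$ for all $j$.

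By~\eqref{split}, the $M$-sets $\Gamma_j$ are now determined by the conjugacy classes of the marks. We use the following facts from~\cite{atlas}. The maximal subgroups of $\mat{12}$ of order divisible by 11 form two classes of groups $\mat{11}$, interchanged by an outer automorphism, and one class of groups $\psl2{11}$. Two non-conjugate subgroups $\mat{11}$ meet in a group $\psl2{11}$, and $\mat{11}$ has one class of such subgroups. Thus a non-maximal $\psl2{11}$ lies in an $\mat{11}$ of each class.

No group is the product of two conjugate proper subgroups. So the marks at an inner factor of the path are groups $\mat{11}$ from different classes, and the marks at each of the two outer factors are an $\mat{11}$ and a maximal $\psl2{11}$. In both cases the ordered pair of classes is unique up to an automorphism of $T_i$. Hence the $M$-sets $\Gamma_1,\ldots,\Gamma_\ell$ are unique up to reordering and an automorphism of $M$. This means that $M$ is unique up to conjugacy in $\sym\Gamma\wr\sy\ell$. Existence was shown in Example~\ref{expath}, and (c) is proved.

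Finally suppose that $\ell\leq k$. If $k=1$ then (a) holds, so let $k\geq2$. By Hall's Marriage Theorem, (d) follows once we show that every set $J$ of coordinates has at least $|J|$ neighbours. Assume that some $J$ has fewer. Then the group induced by $M$ on $\Gamma^J$ has a component with more coordinates than simple factors. By the case already treated, $n_p<|T|_p$ for all primes $p$ dividing $|T|$, and each factor of this component has two neighbours within it. By Lemma~\ref{full}, applied to $M$ itself, these factors have no further neighbours. The coordinates of the component also have all their neighbours within it. Since $M$ is indecomposable, the component is the whole of $M$, and this contradicts $\ell\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{mixed}${\rm(ii)}]
By Theorem~\ref{main} we have $k\geq2$. As the incidence graph is connected, each $T_i$ is adjacent to a coordinate with at least two neighbours. Lemma~\ref{two}(b) shows that no coordinate has more than two neighbours, and it provides a prime $p$ dividing $n$ such that $|T_i|_p\in\{1,n_p\}$ for all $i$.

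Each coordinate has exactly one neighbour of order divisible by $p$. If it has two neighbours this is part of Lemma~\ref{two}(b), and if it has one it follows from transitivity. Two coordinates $j$ and $j'$ cannot share this neighbour. Otherwise the order of the transitive group induced on $\Gamma_j\times\Gamma_{j'}$ would have $p$-part $n_p$, and would not be divisible by $n^2$. So the factors of order divisible by $p$ can be labelled $T_1,\ldots,T_\ell$ with $T_j\leq U_j$.

Deleting these leaves from the incidence graph gives a connected graph in which each coordinate has at most one neighbour, and some coordinate has one. Hence exactly one simple factor remains, and it is adjacent to every coordinate. The isomorphism types are given by Lemma~\ref{two}(b).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
(i) Let $b\leq k$ be the number of components that are as in Theorem~\ref{main}(b). Summing Theorem~\ref{mixed}(i) over the components gives $2\ell\leq3k+b$. Both bounds follow, and $\ell=2k$ holds if and only if $b=k$. The first bound is attained by $k$ copies of $\alt6$, each acting on $6^2$ points. The second is attained by $\lfloor k/2\rfloor$ copies of the group $(\mat{12})^2$ on $144^3$ points from Example~\ref{expath}, together with one copy of $\mat{12}$ on 144 points if $k$ is odd.

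(ii) By Lemma~\ref{base} we may take $H=\sym\Gamma$. Necessity follows by applying Theorem~\ref{main} to each component. If $\ell\leq k$, then Example~\ref{exreg} gives an inclusion. If $T$ and $n$ are as in Table~\ref{maintable} and $k<\ell\leq2k$, take $\ell-k$ components of type~(b) and $2k-\ell$ components of type~(a), all with this value of $n$.
\end{proof}

We close by returning to the setting of~\cite[Theorem~1.1]{transcs}, in which $M\cong T^k$ is normalised by a subgroup of $W$ that is transitive on the coordinates. This subgroup permutes the components transitively, and all coordinates have the same valency in the incidence graph. The latter fact excludes Theorem~\ref{main}(c). Hence the components are all of type~(a), all of type~(b), or all of type~(d). These are the three cases of~\cite[Theorem~1.1]{transcs}, and in the third of them $\ell\leq k$.

\end{document}
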